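\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\word}{{\underline{\sigma}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\gr}{gr}

\title[Khovanov-Seidel and bordered Floer bimodules]{Khovanov-Seidel and bordered Floer bimodules as specializations of one complex}
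\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auroux, Grigsby and Wehrli that the one-strand bordered Floer bimodule of the double-branched cover of a braid has a filtration whose associated graded is the Khovanov-Seidel bimodule. The two bimodules are the specializations at $h=1$ and $h=0$ of a finite-rank graded complex over $\F_2[h]$. No higher $A_\infty$ operation has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology and Heegaard Floer homology are linked by the spectral sequence that Ozsv\'ath and Szab\'o attach to a double-branched cover \cite{OS}. Auroux, Grigsby and Wehrli \cite{AGW} found a counterpart of this spectral sequence for braids, and related it to annular Khovanov homology in \cite{AGW2}. They compare two invariants of a braid $\sigma$ on $m+1$ strands:
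\begin{enumerate}
\item the Khovanov-Seidel bimodule \cite{KS}, transported to a bimodule $\cM^{Kh}_\sigma$ over the Ext algebra $B^{Kh}$ of the standard modules, and
\item the one-strand part $\cM^{HF}_\sigma$ of the bordered Floer bimodule \cite{LOTbim,Zar1} of the lift of $\sigma$ to the double-branched cover of the disk, which is a bimodule over a strands algebra $B^{HF}$.
\end{enumerate}
Both are defined up to quasi-isomorphism. The purpose of this paper is to give a simpler proof of their main result \cite[Thms.~5.1, 6.1]{AGW}.

\begin{theoremA}
The algebra $B^{HF}$ has a filtration with $\gr B^{HF}\cong B^{Kh}$. For every braid $\sigma$, the bimodule $\cM^{HF}_\sigma$ has a finite-dimensional filtered model whose associated graded is quasi-isomorphic to $\cM^{Kh}_\sigma$, as an ungraded $A_\infty$ bimodule over $B^{Kh}$.
\end{theoremA}

The original proof, which is the only earlier one we know, writes the bimodule of each Artin generator, and of its inverse, as a mapping cone and replaces both ends by their homology. This creates $A_\infty$ morphisms with higher terms. They are computed on one side by homotopy transfer. On the other side they are computed in a Fukaya category, using Seidel's exact triangle \cite{Sei}, Maslov gradings and a choice of Hamiltonian perturbations. The two answers are then compared term by term.

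We use a projective resolution instead. The algebras $B^{Kh}$ and $B^{HF}$ are the fibers at $h=0$ and $h=1$ of a graded algebra $\bB$, and we show that in both theories the $k$th Artin generator acts as the twist along the same two-term complex
\[
\bB e_k\longrightarrow \bB e_{k-1}.
\]
On the Khovanov-Seidel side this is almost formal. On the Floer side it can be read from a Heegaard diagram made of quadrilaterals, with no Fukaya category or exact triangle. Inverse generators are obtained by duality, and the filtration comes from the grading. As in \cite{AGW}, the filtered model is built from a braid word. It is finite-dimensional because it involves only ordinary tensor products.

Several ingredients come from earlier work. The filtration on $B^{HF}$ is that of \cite{AGW}, and $\bB$ is its Rees algebra. The cocycles in Lemma~\ref{lem:formal}, the cone in Lemma~\ref{lem:morita}, and the use of a twisted Auroux-Zarev diagram also appear in \cite{AGW}, and the formality in Lemma~\ref{lem:formal} was found independently by Klamt and Stroppel \cite{KlS}. We reprove what we need of these. The twist construction is that of \cite{KS,ST}, and Lemma~\ref{lem:morita} is the usual argument of derived Morita theory \cite{Ric,Kel}. Other computations of Dehn twist bimodules can be found in \cite{LOTcov,Kot}. We take as known the invertibility of the Khovanov-Seidel generators and three foundational facts of bordered Floer theory, stated in Section~\ref{sec:HFinput}.

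Section~\ref{sec:alg} constructs the complexes over $\bB$. Sections~\ref{sec:Kh} and~\ref{sec:HF} identify their two specializations for a positive generator. Section~\ref{sec:ss} deduces the theorem, and Section~\ref{sec:ex} illustrates the effect of the filtration.

\section{Algebraic preliminaries}\label{sec:alg}

We work over $\F=\mathbb{Z}/2\mathbb{Z}$, and undecorated tensor products are over $\F$. The theorem concerns ungraded bimodules, so $\simeq$ denotes isomorphism in the derived category of ungraded differential bimodules. This category is equivalent to the derived category of $A_\infty$ bimodules \cite[Prop.~2.4.1]{LOTbim}. We write $\dt$ for the derived tensor product. It agrees with the ordinary one when the left factor is a bounded complex of projective right modules.

\subsection{Twists}
Let $R$ be $\F$ or $\F[h]$, and let $\Lambda$ be an $R$-algebra that is free of finite rank over $R$. For a bounded complex $X$ of finitely generated projective left $\Lambda$-modules, put $X^\vee=\Hom_\Lambda(X,\Lambda)$. The \emph{twist along $X$} is the cone of the evaluation map,
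\[
\Tw(X)=\Cone\big(X\otimes_R X^\vee\longrightarrow\Lambda\big).
\]
It is a complex of bimodules whose terms are finitely generated and projective on each side. Its dual $\Tw(X)^\vee$ is a complex of bimodules whose terms are finitely generated and projective on the right.

Shifting $X$ does not change $\Tw(X)$. A homotopy equivalence $f\colon X\to Y$ gives $\Tw(X)\simeq\Tw(Y)$, because the cone of the map $X\otimes_RY^\vee\to\Lambda$, $u\otimes\phi\mapsto\phi(f(u))$, maps quasi-isomorphically to both.

\begin{lemma}\label{lem:inverse}
Let $R=\F$ and $T=\Tw(X)$. If a bimodule $N$ satisfies $T\dt_\Lambda N\simeq\Lambda\simeq N\dt_\Lambda T$, then $N\simeq T^\vee$.
\end{lemma}

\begin{proof}
The functors $T\otimes_\Lambda-$ and $\Hom_\Lambda(T,-)$ on bimodules are adjoint and preserve quasi-isomorphisms, so they are adjoint on the derived category. The first is an equivalence with inverse $N\dt_\Lambda-$. Hence $N\dt_\Lambda-$ is isomorphic to $\Hom_\Lambda(T,-)$. Evaluate both at $\Lambda$.
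\end{proof}

\subsection{A family of algebras}
Fix $m\geq0$. Let $\bB$ be the algebra of lower triangular matrices over $\F[h,x]/(x^2-hx)$, with rows and columns numbered $0,\dots,m$ and with diagonal entries in $\F[h]$. It has an $\F[h]$-basis consisting of $\one_{ij}$ for $i\geq j$ and $x_{ij}$ for $i>j$. The nonzero products are
\begin{equation}\label{eq:mult}
\one_{ij}\one_{jl}=\one_{il},\qquad \one_{ij}x_{jl}=x_{il},\qquad x_{ij}\one_{jl}=x_{il},\qquad x_{ij}x_{jl}=h\,x_{il}.
\end{equation}
We grade $\bB$ by $\deg\one_{ij}=0$ and $\deg x_{ij}=\deg h=1$, and put
\[
B_0=\bB/(h),\qquad B_1=\bB/(h-1),\qquad e_i=\one_{ii},\qquad y_k=\one_{k,k-1}.
\]

\begin{definition}\label{def:T}
Let $\Lambda$ be $\bB$, $B_0$ or $B_1$, with $R=\F[h]$ in the first case and $R=\F$ in the others. For $1\leq k\leq m$, set
\[
S_k=\big(\Lambda e_k\xrightarrow{\ \cdot\,y_k\ }\Lambda e_{k-1}\big),\qquad T_k^+(\Lambda)=\Tw(S_k),\qquad T_k^-(\Lambda)=\Tw(S_k)^\vee,
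\]
where $S_k$ lies in cohomological degrees $-1$ and $0$. For a braid word $\word=\sigma_{k_1}^{\pm1}\cdots\sigma_{k_n}^{\pm1}$, set
\[
T_\word(\Lambda)=T_{k_1}^\pm(\Lambda)\otimes_\Lambda\cdots\otimes_\Lambda T_{k_n}^\pm(\Lambda),
\]
with the same signs as in the word. The empty word gives $\Lambda$.
\end{definition}

\section{The Khovanov-Seidel algebra and bimodules}\label{sec:Kh}

\subsection{The algebra $B^{Kh}$}
Consider the quiver with vertices $0,\dots,m$ and one arrow in each direction between consecutive vertices. We denote a path by its sequence of vertices. The Khovanov-Seidel algebra $A$ is the path algebra modulo
\[
(l-1|l|l+1)=(l+1|l|l-1)=0,\quad (l|l+1|l)=(l|l-1|l)\quad(0<l<m),\qquad (0|1|0)=0.
\]
The projective module $P_l=A(l)$ has basis
\begin{equation}\label{eq:basis}
(l),\quad (l+1|l),\quad (l-1|l),\quad (l|l-1|l),
\end{equation}
where paths that leave the range $0,\dots,m$ are omitted. Put
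\[
Q_j=\big(P_0\xrightarrow{\cdot(0|1)}P_1\xrightarrow{\cdot(1|2)}\cdots\longrightarrow P_j\big),\qquad Q=\bigoplus_{j=0}^mQ_j,
\]
with $P_l$ in degree $l$. Let $E=\Hom_A(Q,Q)=Q^\vee\otimes_AQ$. We compose maps from left to right, so that $E$ acts on $Q$ on the right. By definition, $B^{Kh}=H_*(E)$.

For $i\geq j$, let $\one_{ij}\colon Q_i\to Q_j$ be the projection. For $i>j$, let $x_{ij}\colon Q_i\to Q_j$ be right multiplication by $(l+1|l)$ on $P_{l+1}$ for $0\leq l\leq j$, and zero on the other terms.

\begin{lemma}\label{lem:formal}
These maps define a quasi-isomorphism of differential algebras $B_0\to E$. In particular, $B^{Kh}=B_0$.
\end{lemma}

\begin{proof}
The $x_{ij}$ are chain maps because $(l|l+1|l)=(l|l-1|l)$ and $(0|1|0)=0$. The first three identities in \eqref{eq:mult} are immediate, and $x_{ij}x_{jl}=0$ because two consecutive steps to the left compose to zero in $A$.

The differential $P_l\to P_{l+1}$ sends the first two elements of \eqref{eq:basis} to the last two basis elements of $P_{l+1}$, and kills the others. So $Q_j$ is a projective resolution of the quotient $\Delta_j$ of $P_j$ with basis $(j)$ and, if $j<m$, $(j+1|j)$. Therefore $\Hom_A(Q_i,Q_j)$ is quasi-isomorphic to
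\[
\Hom_A(Q_i,\Delta_j)=\bigoplus_{l\leq i}(l)\Delta_j.
\]
The differential here is left multiplication by the arrows $(l-1|l)$, which act as zero on $\Delta_j$. The homology thus has a basis consisting of $(j)$ if $i\geq j$, and $(j+1|j)$ if $i>j$. These are the images of $\one_{ij}$ and $x_{ij}$.
\end{proof}

\subsection{The bimodules $\cM^{Kh}_\sigma$}
Khovanov and Seidel assign to $\sigma_k$ the complex $\cM_{\sigma_k}=\Tw(P_k)$. To $\sigma_k^{-1}$ they assign a complex of bimodules, projective on each side, which is inverse to $\cM_{\sigma_k}$ under $\otimes_A$ up to homotopy \cite[Prop.~2.4 and its proof]{KS}. To a braid they assign the tensor product $\cM_\sigma$ of the complexes of its letters. The bimodule of \cite{AGW} is
\[
\cM^{Kh}_\sigma=Q^\vee\otimes_A\cM_\sigma\otimes_AQ,
\]
on which $B^{Kh}=B_0$ acts through Lemma~\ref{lem:formal}. In particular, $\cM^{Kh}_1=E\simeq B_0$.

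\begin{lemma}\label{lem:morita}
The complex $Q\otimes_{B_0}S_k$ is homotopy equivalent to a shift of $P_k$. Moreover, $\cM^{Kh}_\sigma\dt_{B_0}\cM^{Kh}_\tau\simeq\cM^{Kh}_{\sigma\tau}$ for all braids $\sigma,\tau$.
\end{lemma}

\begin{proof}
The complex $Q\otimes_{B_0}S_k$ is the cone of the projection $Q_k\to Q_{k-1}$, whose kernel is $P_k$ in degree $k$. So it is quasi-isomorphic to a shift of $P_k$. Both are bounded complexes of projectives, so they are homotopy equivalent.

The natural evaluation map $Q\dt_{B_0}\Hom_A(Q,X)\to X$ is a quasi-isomorphism for $X=Q_j$, by Lemma~\ref{lem:formal}. This property passes to cones and shifts. It therefore holds for $P_0=Q_0$, for each $P_k$, and for their sum $A$. Thus $Q\dt_{B_0}Q^\vee\simeq A$ as bimodules. Now tensor over $A$ with $Q^\vee\otimes_A\cM_\sigma$ on the left and with $\cM_\tau\otimes_AQ$ on the right.
\end{proof}

\begin{proposition}\label{prop:Kh}
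$\cM^{Kh}_{\sigma_k}\simeq T_k^+(B_0)$.
\end{proposition}

\begin{proof}
Let $X=Q\otimes_{B_0}S_k$, so that $X^\vee=S_k^\vee\otimes_{B_0}Q^\vee$. Lemma~\ref{lem:morita} gives $\Tw(P_k)\simeq\Tw(X)$, and hence
\[
\cM^{Kh}_{\sigma_k}\simeq Q^\vee\otimes_A\Tw(X)\otimes_AQ=\Cone\big((E\otimes_{B_0}S_k)\otimes(S_k^\vee\otimes_{B_0}E)\longrightarrow E\big).
\]
The map in this cone is $(f\otimes s)\otimes(\phi\otimes g)\mapsto f\phi(s)g$. Replacing each $E$ by $B_0$ gives $T_k^+(B_0)$. By Lemma~\ref{lem:formal} and the projectivity of $S_k$, the inclusion of this subcomplex is a quasi-isomorphism.
\end{proof}

\section{The bordered Floer algebra and bimodules}\label{sec:HF}

\subsection{The algebra $B^{HF}$ and the Auroux-Zarev diagram}\label{sec:HFinput}
We draw the disk as the square $D=[-1,m+1]^2$, and write $\pt{i,j}$ for the point at height $i$ and horizontal position $j$. The marked points are $p_j=\pt{j,j}$ for $0\leq j\leq m$. The generator $\sigma_k$ is the counterclockwise half twist that exchanges $p_{k-1}$ and $p_k$.

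Let $\Sigma$ be the double cover of $D$ branched at the marked points, and let $\hat\sigma$ be the lift of a braid $\sigma$. We parametrize $\Sigma$ by the preimages of the segments $q_j$ from the upper left corner of $D$ to $p_j$, with two basepoints over the lower right corner. The basepoints cut $\partial\Sigma$ into two intervals, labeled $+$ and $-$. The one-strand algebra $B^{HF}$ has a basis of idempotents $e_i$ and chords $\rho^\pm_{ij}\in e_iB^{HF}e_j$ for $i>j$, with
\[
\rho^\pm_{ij}\rho^\pm_{jl}=\rho^\pm_{il},\qquad\rho^\pm_{ij}\rho^\mp_{jl}=0.
\]
We identify $B^{HF}$ with $B_1$ by setting $x_{ij}=\rho^+_{ij}$ and $\one_{ij}=\rho^+_{ij}+\rho^-_{ij}$ for $i>j$. The idempotents and the short chords $\rho^\pm_i=\rho^\pm_{i,i-1}$ generate this algebra. The bimodule $\cM^{HF}_\sigma$ is the one-strand part of $\widehat{CFDA}(\hat\sigma)$.

Sliding the end of $q_j$ along $\partial D$ turns it into a vertical segment $a_j$ from the top side to $p_j$, or into a horizontal segment $b_j$ from the left side to $p_j$. Their preimages $\alpha_j,\beta_j\subset\Sigma$ form the \emph{Auroux-Zarev diagram} $\mathsf{AZ}$ (Figure~\ref{fig}, left). Chords over the left side of $D$ act on the left, and chords over the top side act on the right. The regions over the upper left and lower right corners are \emph{forbidden}: no counted domain may cover them.

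We use the following standard facts, all restricted to one strand.
\begin{enumerate}
\item[(F1)] \emph{Pairing.} Gluing bordered manifolds corresponds to the derived tensor product, and the identity cobordism gives the identity bimodule \cite{LOTbim}, \cite[Thms.~8.7, 8.10]{Zar1}. In particular, $\cM^{HF}_1\simeq B^{HF}$ and $\cM^{HF}_\sigma\dt_{B^{HF}}\cM^{HF}_\tau\simeq\cM^{HF}_{\sigma\tau}$.
\item[(F2)] The type $AA$ bimodule of $\mathsf{AZ}$ is $B^{HF}$ \cite{Aur,Zar2}, \cite[Prop.~4.1]{LOTmor}.
\item[(F3)] \emph{Nice diagrams} \cite{SW}, \cite[Ch.~8]{LOT}, \cite{Zar1,Zar2}. Suppose that every region of such a diagram is forbidden or a quadrilateral. Then its type $AA$ bimodule is an ordinary bimodule, with no differential and no higher actions. The points of $\beta_i\cap\alpha_j$ form a basis of its $(e_i,e_j)$ summand. A chord acts by counting embedded rectangles that have the chord as one side, and each rectangle sends one end of the opposite side to the other end.
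\end{enumerate}
In (F3) the differential vanishes because with one strand it counts only bigons, and a bigon cannot be tiled by quadrilaterals.

Applying $\hat\sigma$ to the $\alpha$-arcs of $\mathsf{AZ}$ reparametrizes the $\alpha$-boundary, which amounts to gluing on the mapping cylinder of $\hat\sigma$. By (F1) and (F2), the type $AA$ bimodule of the resulting diagram is quasi-isomorphic to $B^{HF}\dt_{B^{HF}}\cM^{HF}_\sigma\simeq\cM^{HF}_\sigma$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.82,font=\small]
\begin{scope}
\draw[gray] (-1,-1) rectangle (4,4);
\foreach \j in {0,1,2,3}{
 \draw[red,thick] (\j,4) node[above,black]{$a_{\j}$} -- (\j,\j);
 \draw[blue,thick] (-1,\j) node[left,black]{$b_{\j}$} -- (\j,\j);
 \fill (\j,\j) circle (2.4pt) node[below right]{$p_{\j}$};
}
\end{scope}
\begin{scope}[xshift=7cm]
\fill[gray!15] (-1,4)--(-1,0)--(0,0)--(0,1)--(2,1)--(2,3)--(3,3)--(3,4)--cycle;
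\fill[gray!45] (1,1)--(1,0.5)--(2.5,0.5)--(2.5,2)--(2,2)--(2,1)--cycle;
\draw[gray] (-1,-1) rectangle (4,4);
\draw[red,thick] (0,4)--(0,0) (1,4)--(1,0.5)--(2.5,0.5) (2,4)--(2,1) (3,4)--(3,3);
\draw[blue,thick] (-1,0)--(0,0) (-1,1)--(2,1) (-1,2)--(2.5,2)--(2.5,0.5) (-1,3)--(3,3);
\foreach \j in {0,1,2,3}{
 \node[above] at (\j,4) {$a_{\j}$};
 \node[left] at (-1,\j) {$b_{\j}$};
}
\fill (0,0) circle (2.4pt);
\fill (3,3) circle (2.4pt);
\fill (2,1) circle (2.4pt) node[above left]{$t$};
\fill (2.5,0.5) circle (2.4pt) node[below right]{$w$};
\node at (2.25,1.5) {$L$};
\node at (0.5,2.5) {$U$};
\end{scope}
\end{tikzpicture}
\caption{The images in $D$ of $\mathsf{AZ}$ (left) and of its twist by $\hat\sigma_k$ (right), for $m=3$ and $k=2$. The dots are the branch points.}
\label{fig}
\end{figure}

\subsection{The bimodule of a positive generator}
Put $t=\pt{k-1,k}$ and $w=\pt{k-\frac32,k+\frac12}$. We modify $\mathsf{AZ}$ as in Figure~\ref{fig}:
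\begin{itemize}
\item prolong $a_k$ down to $t$, and $a_{k-1}$ down and then right to $w$;
\item prolong $b_{k-1}$ right to $t$, and $b_k$ right and then down to $w$;
\item use $t$ and $w$ as marked points in place of $p_{k-1}$ and $p_k$.
\end{itemize}
The four added pieces bound a disk $L$.

The new $a$-arcs are the images of the old ones under the diffeomorphism $f$ that drags $p_{k-1}$ and $p_k$ along the added pieces of the $a$-arcs. The new $b$-arcs arise from the analogous diffeomorphism $g$. In the motion defining $g^{-1}f$, the points $p_{k-1}$ and $p_k$ change places by traveling counterclockwise around $\partial L$. So $g^{-1}f=\sigma_k$. The double cover of the new picture is therefore $\mathsf{AZ}$ with $\hat\sigma_k$ applied to its $\alpha$-arcs, and its type $AA$ bimodule $M$ satisfies $M\simeq\cM^{HF}_{\sigma_k}$.

In $D$, the $a$-arcs meet the $b$-arcs at $t$, at $w$, and at the lattice points $\pt{i,j}$ with $0\leq j\leq i\leq m$. Let $U$ be the union of the unit squares whose lower right corner is $t$ or one of these lattice points. It is a disk with no marked point in its interior, so it has two lifts $U^\pm$, where $U^\pm$ contains the chords $\rho^\pm_i$. Write $\pt{i,j}^\pm$ for the lift of $\pt{i,j}$ to $U^\pm$. The two lifts coincide exactly when $i=j\notin\{k-1,k\}$. Denoting the lifts of $t$ and $w$ by the same letters, we obtain a basis of $M$:
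\[
\pt{i,j}^\pm\in e_iMe_j,\qquad t\in e_{k-1}Me_k,\qquad w\in e_kMe_{k-1}.
\]
In particular, $\dim M=\dim B_1+4$.

\begin{lemma}\label{lem:M}
$M$ is an ordinary bimodule. The nonzero products of a short chord and a basis element are
\begin{align*}
\rho_i^\pm\pt{i-1,j}^\pm&=\pt{i,j}^\pm, & \rho_k^\pm\,t&=\pt{k,k}^\pm, & \rho_k^\pm\pt{k-1,k-1}^\mp&=w,\\
\pt{i,j}^\pm\rho_j^\pm&=\pt{i,j-1}^\pm, & t\,\rho_k^\pm&=\pt{k-1,k-1}^\pm, & \pt{k,k}^\mp\rho_k^\pm&=w.
\end{align*}
\end{lemma}

\begin{proof}
The regions in $D$ are the squares of $U$, the disk $L$, and one further region, which contains the lower right corner and is forbidden. Together, $L$ and one square of $U$ surround the branch point $t$, so passing around $t$ through $L$ changes sheets. Each lift of $L$ is thus a quadrilateral with consecutive corners
\[
t,\quad\pt{k,k}^\pm,\quad w,\quad\pt{k-1,k-1}^\mp.
\]
Hence (F3) applies.

A rectangle with a short chord as one side is a row of consecutive regions starting at that chord. Follow the row that starts at $\rho_i^\pm$ on the left. It crosses the $\alpha$-edge from $\pt{i-1,j}^\pm$ to $\pt{i,j}^\pm$ for $j=0,\dots,i-1$. If $i\neq k$, it then reaches a forbidden region. If $i=k$, it next crosses the edge from $t$ to $\pt{k,k}^\pm$ and enters a lift of $L$. It leaves by the opposite edge, from $\pt{k-1,k-1}^\mp$ to $w$, and reaches a forbidden region. Each edge crossed cuts off one embedded rectangle, and this gives the first line. The second line follows by the reflection $\pt{i,j}\mapsto\pt{2k-1-j,\,2k-1-i}$, which exchanges the roles of rows and columns and preserves $t$, $w$ and $L$.
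\end{proof}

\begin{proposition}\label{prop:HF}
$\cM^{HF}_{\sigma_k}\simeq T_k^+(B_1)$.
\end{proposition}

\begin{proof}
Write $T=T_k^+(B_1)$. The two maps
\[
B_1e_k\xrightarrow{\ \cdot\,y_k\ }B_1e_{k-1},\qquad e_{k-1}B_1\xrightarrow{\ y_k\cdot\ }e_kB_1,
\]
which define $S_k$ and $S_k^\vee$, move matrix entries to an adjacent column or row. They are injective, with two-dimensional cokernels. So the homology of $S_k\otimes S_k^\vee$ is four-dimensional and lies in degree $1$. By the long exact sequence of the cone, the homology of $T$ lies in degree $0$ and has dimension $\dim B_1+4=\dim M$. It therefore suffices to find a surjective bimodule map $H^0(T)\to M$.

The top term of $T$ is $T^0=B_1\oplus(B_1e_{k-1}\otimes e_kB_1)$. The boundaries in it are generated, as a bimodule, by
\begin{equation}\label{eq:rel}
e_k+y_k\otimes e_k\qquad\text{and}\qquad e_{k-1}+e_{k-1}\otimes y_k.
\end{equation}
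Let $\epsilon\in M$ be the sum of all points of $\Sigma$ over the diagonal points $\pt{j,j}$, $0\leq j\leq m$, each counted once. Lemma~\ref{lem:M} gives
\[
\rho_j^\pm\epsilon=\pt{j,j-1}^\pm+\delta_{jk}\,w=\epsilon\rho_j^\pm,\qquad y_kt=e_k\epsilon,\qquad ty_k=e_{k-1}\epsilon.
\]
Since $\epsilon$ also commutes with the idempotents, it commutes with all of $B_1$. So $1\mapsto\epsilon$ and $e_{k-1}\otimes e_k\mapsto t$ define a bimodule map $T^0\to M$, and this map kills the elements \eqref{eq:rel}.

Its image contains $t$, and the points $\pt{j,j}^\pm=e_j\epsilon$ for $j\neq k-1,k$. It then contains $\pt{k,k}^\pm=\rho^\pm_kt$, $\pt{k-1,k-1}^\pm=t\rho^\pm_k$ and $w=\rho_k^+t\rho_k^-$. Every remaining basis element is of the form $\rho^\pm_{ij}\pt{j,j}^\pm$. The map is thus surjective.
\end{proof}

\section{The spectral sequence from $\cM^{Kh}_\sigma$ to $\cM^{HF}_\sigma$}\label{sec:ss}

We filter $B^{HF}=B_1$ by
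\[
\cF_{-1}=0,\qquad\cF_0=\operatorname{Span}_\F\{\one_{ij}\},\qquad\cF_1=B_1.
\]

\begin{theorem}\label{thm:main}
With this filtration, $\gr B^{HF}\cong B^{Kh}$. If $\word$ is any word for a braid $\sigma$, then $T_\word(B_1)$ is a finite-dimensional filtered differential bimodule over $B^{HF}$, and
\[
T_\word(B_1)\simeq\cM^{HF}_\sigma,\qquad\gr T_\word(B_1)\cong T_\word(B_0)\simeq\cM^{Kh}_\sigma.
\]
Consequently there is a spectral sequence with $E^1$ page $H_*(\cM^{Kh}_\sigma)$ that converges in finitely many steps to $H_*(\cM^{HF}_\sigma)$.
\end{theorem}

\begin{proof}
In both theories the trivial braid gives the algebra, and products of braids give derived tensor products, by Lemmas~\ref{lem:formal} and~\ref{lem:morita} and by (F1). Propositions~\ref{prop:Kh} and~\ref{prop:HF} identify the bimodule of $\sigma_k$ with $T_k^+$. Lemma~\ref{lem:inverse} then identifies the bimodule of $\sigma_k^{-1}$ with $T_k^-$. These complexes are projective on the right, so their ordinary tensor products compute the derived ones. Hence
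\[
\cM^{Kh}_\sigma\simeq T_\word(B_0),\qquad\cM^{HF}_\sigma\simeq T_\word(B_1).
\]

Tensor products, and duals of finitely generated projective modules, commute with base change. So these two complexes are the specializations of $T_\word(\bB)$ at $h=0$ and $h=1$. Because $\deg y_k=0$, the terms of $T_\word(\bB)$ are graded bimodules and its differential preserves this grading. The terms are finitely generated and projective over $\bB$ on the right, and hence over $\F[h]$, so each has a finite homogeneous $\F[h]$-basis.

Let $\cF_n\subset T_\word(B_1)$ be the span of the basis elements of degree at most $n$. By homogeneity, every nonzero structure constant of the differential, of the two actions, or of the product on $\bB$ has the form $h^d$, where $d\geq0$ is the total degree of the input basis elements minus the degree of the output basis element. At $h=1$, all these operations therefore respect the filtrations. Passing to the associated graded keeps exactly the constants with $d=0$, and so does setting $h=0$. Thus $\gr B_1\cong B_0=B^{Kh}$, and $\gr T_\word(B_1)\cong T_\word(B_0)$ as differential bimodules over this algebra. The filtration is finite, so its spectral sequence converges in finitely many steps.
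\end{proof}

\section{An example}\label{sec:ex}

Take $\sigma=\sigma_k$ with $k<m$, and abbreviate $x_i=x_{i,i-1}$. The computation of $H^0(T)$ in Proposition~\ref{prop:HF} works equally well over $\F[h]$. It shows that the homology of $T_k^+(\bB)$ is free, with a basis consisting of the basis of $\bB$ together with
\[
t,\qquad x_kt,\qquad tx_k,\qquad x_ktx_k,
\]
of degrees $0,1,1,2$, where $t$ now denotes the class of $e_{k-1}\otimes e_k$. The two specializations therefore have homology of the same rank. The filtration is visible in the action, since the relation $y_kt=e_k$ gives
\[
x_{k+1}\cdot(x_kt)=h\,x_{k+1}y_kt=h\,x_{k+1}.
\]
In $\cM^{HF}_{\sigma_k}$ this is the nonzero product $\rho^+_{k+1}\pt{k,k}^+=\pt{k+1,k}^+$. It lowers the filtration level by one, and it vanishes in $\cM^{Kh}_{\sigma_k}$.

\end{document}
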